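\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\I}{\mathcal I}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[Stability of the Fourier-Mukai transform]{Stability of the Fourier-Mukai transform\\ on K3 surfaces by a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem of Bartocci, Bruzzo and Hern\'andez Ruip\'erez that the Fourier-Mukai transform on a K3 surface $X$ preserves the $\mu$-stability and the $\mu$-polystability of zero-degree bundles. The amount by which a subsheaf of the transform destabilizes it is a sum of three degrees on $X$, none of which can be positive. No stable sheaf on the dual surface has to be known in advance, and the ampleness of the dual polarization follows from the same estimate.
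\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A vector bundle $\Q$ on the product of two smooth complex projective varieties $X$ and $Y$ determines two functors between the bounded derived categories of coherent sheaves $D(X)$ and $D(Y)$,
$$
\Phi E=R\hat\pi_*(\pi^*E\otimes\Q),\qquad \Psi G=R\pi_*(\hat\pi^*G\otimes\Q^*),
$$
where $\pi$ and $\hat\pi$ project $X\times Y$ onto $X$ and $Y$. For dual abelian varieties and the Poincar\'e bundle these are the equivalences discovered by Mukai \cite{Mu1}. In dimension two they preserve the $\mu$-stability of zero-degree bundles of rank at least two, by results of Fahlaoui and Laszlo \cite{FL} and Maciocia \cite{Ma}.

Bartocci, Bruzzo and Hern\'andez Ruip\'erez \cite{BBH} studied the case where $(X,H)$ is a polarized K3 surface, $Y=M_H(v)$ is a K3 surface parametrizing $\mu$-stable zero-degree bundles $\Q_y$ on $X$, and $\Q$ is the universal bundle. Their assumptions A1--A3 are recalled in Section 2.1. The surface $Y$ has a natural polarization $\wh H$, proportional to the class of its Weil-Petersson metric, and stability on $Y$ refers to this class. We prove the three theorems of \cite{BBH} under the assumptions A1--A3 alone.

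\begin{theorem}
If $F$ is a $\mu$-polystable IT$_1$ bundle of degree zero on $X$, its transform $\wh F$ is a $\mu$-polystable bundle on $Y$.
\end{theorem}

\begin{theorem}
The functors $\Phi[2]$ and $\Psi$ are mutually inverse equivalences. In particular, if $F$ is a WIT$_i$ sheaf on $X$, then $\wh F$ is WIT$_{2-i}$ and its transform is isomorphic to $F$.
\end{theorem}

\begin{theorem}
Let $F$ be a $\mu$-stable bundle of degree zero on $X$ which is not isomorphic to any $\Q_y^*$ (for instance, assume $v(F^*)\neq v$). Then $F$ is IT$_1$, and $\wh F$ is a $\mu$-stable bundle whose slope does not depend on $F$.
\end{theorem}

In \cite{BBH} Theorem 1 is obtained from the Hitchin-Kobayashi correspondence and the hyperk\"ahler geometry of $X\times Y$ (cf.\ also \cite{Li}). Theorems 2 and 3 are proved there for the so-called reflexive K3 surfaces, after showing that $Y\simeq X$ and that the bundles $\Q_{|\{x\}\times Y}$ are $\mu$-stable. An algebraic proof of Theorem 3 for those surfaces appeared in \cite{BBH2}. Yoshioka \cite{Y1} proved the preservation of twisted semistability by applying the inverse transform to a destabilizing sequence. He assumes the stability of the bundles $\Q_{|\{x\}\times Y}$, which makes the terms of that sequence WIT$_1$. The general form of Theorem 3 is due to Huybrechts \cite[Theorem 0.3]{Hu}. He shows that the transform identifies two tilted abelian categories, one on each surface (cf.\ also \cite{Y2}), and classifies their minimal objects; the classification uses the existence of stable bundles with large second Chern class.

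We too apply $\Psi$ to a sequence $0\to A\to\wh F\to B\to0$, but we do not try to make $A$ and $B$ WIT$_1$. The two sheaves that stand in the way, $\Psi^0B$ and $\Psi^2A$, contribute to the degree of $A$ with the favourable sign, and this can be read off on $X$ from the adjunction between $\Phi$ and $\Psi$ (Lemma 2). Thus we need no gauge theory, no tilted categories, no existence theorem for auxiliary bundles, and no information on $\Q_{|\{x\}\times Y}$. Nor do we have to import the ampleness of $\wh H$.

Slope bounds for the cohomology sheaves of a transform are not new: they underlie the equivalences of tilted categories just mentioned (see \cite[Section 7]{Pi} for an account on abelian surfaces). The last step of our proof also uses the local freeness of $F$ in the same way as \cite[Proposition 2.2]{Hu}. The simplification is that two such bounds, both on $X$ and both immediate from adjunction, already give the theorem. Theorem 2 is by now standard \cite{Br}; we include a proof so as to use nothing from \cite{BBH}.

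We close with some conventions. Sheaves are coherent, bundles are locally free sheaves, and $\mu$-stable sheaves are nonzero and torsion-free. A sheaf is $\mu$-polystable if it is a direct sum of $\mu$-stable sheaves of equal slope. On $X$ we set $\deg E=c_1(E)\cdot H$. A torsion sheaf has degree $\ge0$, with equality exactly when it has finite length. The cohomology sheaves of $\Phi E$ and $\Psi G$ are written $\Phi^iE$ and $\Psi^iG$.

\begin{definition}
A sheaf $E$ on $X$ is WIT$_i$ if $\Phi^jE=0$ for $j\ne i$, and its transform is then $\wh E=\Phi^iE$. It is IT$_i$ if $H^j(X,E\otimes\Q_y)=0$ for all $j\neq i$ and all $y\in Y$. For sheaves on $Y$ the same terms refer to $\Psi$.
\end{definition}

\section{The transform on a K3 surface}

\subsection{The moduli space and the two functors}
Let $X$ be a complex K3 surface with an ample divisor $H$. We denote by $Y=M_H(v)$ the moduli space of Gieseker-stable sheaves $E$ whose Mukai vector $v(E)=(\rk E,c_1(E),\chi(E)-\rk E)$ equals $v=(r,\ell,s)$. The assumptions of \cite{BBH} are the following.

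\smallskip
\noindent{\bf A1.} {\it $v$ is primitive, $v^2=\ell^2-2rs=0$, and $\gcd(r,\ell\cdot H,s)=1$.}

\noindent{\bf A2.} {\it $\ell\cdot H=0$ and $r>1$.}

\noindent{\bf A3.} {\it $Y$ is nonempty and all its points are $\mu$-stable sheaves.}
\smallskip

Under these assumptions $Y$ is a projective K3 surface and a fine moduli space, and its universal sheaf $\Q$ is locally free (Mukai \cite{Mu2}; see also \cite[Sections 4.6 and 6.1]{HL}). These facts serve to define the transform. We use two formal properties of it.

The first is base change \cite[\S5]{Mum}. If $E$ is a sheaf on $X$, then locally on $Y$ the object $\Phi E$ is a complex of bundles $K^0\to K^1\to K^2$ whose fibre at $y$ computes $H^\bullet(X,E\otimes\Q_y)$. Hence $\Phi^0E$ is torsion-free, $\Phi^2E\otimes k(y)\simeq H^2(X,E\otimes\Q_y)$, and $\Phi^iE$ vanishes near $y$ if $H^i(X,E\otimes\Q_y)=0$. An IT$_i$ sheaf is WIT$_i$ with locally free transform; for example, sheaves of finite length are IT$_0$. The same holds for $\Psi$.

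The second is Grothendieck-Serre duality. Since both surfaces have trivial canonical bundle, $\Phi[2]$ is both left and right adjoint to $\Psi$:
$$
\Hom(E,\Psi G)\simeq\Hom(\Phi E[2],G),\qquad \Hom(\Psi G,E)\simeq\Hom(G,\Phi E[2]).
$$
When $E$ and $G$ are sheaves, $\Phi E$ and $\Psi G$ are concentrated in degrees $0,1,2$. The first formula, and the second one applied to $G[2]$, then become functorial isomorphisms
\begin{equation}\label{adj}
\Hom(E,\Psi^0G)\simeq\Hom(\Phi^2E,G),\qquad \Hom(\Psi^2G,E)\simeq\Hom(G,\Phi^0E).
\end{equation}

\subsection{Two degree inequalities}

\begin{lemma}
Let $E$ be a $\mu$-stable sheaf on $X$.
\begin{enumerate}
\item[(a)] If $\deg E\ge0$, then $\Phi^2E$ has finite length.
\item[(b)] If $\deg E\le0$, then $\Phi^0E=0$.
\item[(c)] If $E$ is a zero-degree bundle not isomorphic to any $\Q_y^*$, it is IT$_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
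$$
H^2(X,E\otimes\Q_y)^*\simeq\Hom(E,\Q_y^*),\qquad H^0(X,E\otimes\Q_y)\simeq\Hom(\Q_y^*,E).
$$
A nonzero morphism $E_1\to E_2$ of $\mu$-stable sheaves with $\mu(E_1)\ge\mu(E_2)$ is injective with cokernel of finite length, so that $E_1^{**}\simeq E_2^{**}$. Thus the first group vanishes for $\deg E\geq0$, and the second for $\deg E\le0$, unless $\Q_y^*\simeq E^{**}$. This exception occurs for at most one $y$. The claims follow by base change; for (b), recall that $\Phi^0E$ is torsion-free.
\end{proof}

\begin{lemma}
Let $G$ be a sheaf on $Y$.
\begin{enumerate}
\item[(a)] If $G$ has no nonzero subsheaf of finite length, then either $\Psi^0G=0$ or $\deg\Psi^0G<0$.
\item[(b)] Either $\Psi^2G$ has finite length or $\deg\Psi^2G>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that the torsion-free sheaf $\Psi^0G$ is nonzero of degree $\ge0$. Among its nonzero subsheaves of degree $\ge0$ choose one, $E$, of least rank. Then $E$ is $\mu$-stable, so $\Phi^2E$ has finite length. By \eqref{adj}, $\Hom(E,\Psi^0G)\simeq\Hom(\Phi^2E,G)=0$, which is absurd.

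(b) Suppose that $\deg\Psi^2G\le0$. If $\Psi^2G$ has positive rank, its quotient by the torsion subsheaf is nonzero of degree $\le0$. Among its nonzero torsion-free quotients of degree $\le0$ choose one, $E$, of least rank. Then $E$ is $\mu$-stable, so $\Phi^0E=0$. By \eqref{adj}, $\Hom(\Psi^2G,E)=0$, which is absurd. Therefore $\Psi^2G$ is a torsion sheaf of degree $\le0$, and has finite length.
\end{proof}

\subsection{The polarization of $Y$}
As in \cite{BBH}, we consider the divisor class
$$
\wh H=-\hat\pi_*(\ch_2(\Q)\cdot\pi^*H)=\hat\pi_*(c_2(\Q)\cdot\pi^*H);
$$
the two expressions agree because $\ell\cdot H=0$. For the same reason the class $\kappa=\hat\pi_*(\ch(\Q^*)\cdot\pi^*H)$ has components $(0,-\wh H,\lambda)$, for some rational number $\lambda$. The Grothendieck-Riemann-Roch theorem and the projection formula give $\deg\Psi G=\int_Y\kappa\,\ch(G)\td(Y)$ for every sheaf $G$ on $Y$. In other words,
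\begin{equation}\label{deg}
c_1(G)\cdot\wh H-\lambda\rk G=-\deg\Psi^0G+\deg\Psi^1G-\deg\Psi^2G .
\end{equation}

\begin{proposition}
The class $\wh H$ is ample.
\end{proposition}

\begin{proof}
Let $C\subset Y$ be an irreducible curve and $G$ a sufficiently ample line bundle on $C$. By Serre's theorems $\Psi^1G=\Psi^2G=0$ and $\Psi^0G\ne0$. Then \eqref{deg} and Lemma 2(a) give $C\cdot\wh H>0$. So $\wh H$ is nef and nonzero, whence $\wh H^2\ge0$, and $\wh H$ is effective by Riemann-Roch on the K3 surface $Y$. Being positive on every curve, it then satisfies $\wh H^2>0$, and Nakai's criterion applies.
\end{proof}

\noindent{\it Remark.} Theorem 1 is stated in \cite{BBH} for the Weil-Petersson metric. A standard Chern-Weil computation (cf.\ \cite{DK}, \cite{BBH}) shows that this gives the same notion of stability as $\wh H$. We recall it only to match the two statements.

The metric is defined from a K\"ahler form $\omega$ in the class $H$ and the smooth family of Hermite-Einstein connections $\nabla_y$ on the bundles $\Q_y$. Extend this family to a unitary connection on $\Q$. In real local coordinates $y^i$ on $Y$ its curvature is $R=R_X+\sum dy^i\wedge a_i+R_Y$, where $R_X$ and $R_Y$ are the components along the two factors and $a_i$ is the variation of $\nabla_y$ along $y^i$. One has $\omega\wedge R_X=0$, hence $\omega\wedge\nabla_ya_i=0$. Up to a constant factor, the Weil-Petersson form is the 2-form $\Omega$ with coefficients
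$$
\Omega_{ij}=-\int_X\tr(a_i\wedge a_j)\wedge\omega ;
$$
indeed, by Stokes' theorem this integral is unchanged when the $a_i$ are replaced by their harmonic representatives $a_i+\nabla_y\phi_i$. Now $\wh H$ is represented by $\frac1{8\pi^2}\int_X\omega\wedge\tr R^2$, which equals $\frac1{4\pi^2}\Omega$ since $\omega\wedge R_X=0$. So the two K\"ahler classes are proportional.

\subsection{Inversion}
The first step below is the argument of Mumford \cite[\S13]{Mum} and Mukai \cite{Mu2}. The other two follow ideas of Bondal and Orlov \cite{BO} and Bridgeland \cite{Br}. Recall that an object of the bounded derived category of a smooth projective variety is zero if it has no nonzero morphisms to the shifts of the point sheaves, or none from them.

\begin{proof}[Proof of Theorem 2]
{\it Step 1: $\Phi\Psi k(y)\simeq k(y)[-2]$.} We have $\Psi k(y)=\Q_y^*$. For $y'\neq y$ the bundle $\Q_y^*\otimes\Q_{y'}$ has $H^0=H^2=0$ by stability, and $H^1=0$ because its Euler characteristic is $-v^2=0$. So the cohomology of $\Phi\Q_y^*$ is supported at $y$. Represent this object near $y$ by a complex of bundles $K^0\to K^1\to K^2$. The first map is injective. Its cokernel has projective dimension $\le1$, and therefore has no nonzero subsheaf of finite length. Thus only $\Phi^2\Q_y^*$ survives. Its fibre $H^2(X,\Q_y^*\otimes\Q_y)$ is one-dimensional, so $\Phi^2\Q_y^*\simeq\OO_Z$ for a subscheme $Z$ supported at $y$.

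By \eqref{adj}, the surjection $\Hom(\OO_Z,\OO_Z)\to\Hom(\OO_Z,k(y))$ is identified with the restriction map $\Hom(\Q_y^*,\Psi^0\OO_Z)\to\Hom(\Q_y^*,\Q_y^*)$. Hence the identity of $\Q_y^*$ extends to a morphism $\Q_y^*\boxtimes\OO_Z\to\Q^*_{|X\times Z}$, which is an isomorphism by Nakayama's lemma. The inclusion $Z\subset Y$ thus classifies a constant family, and $Z$ is the reduced point $y$.

{\it Step 2: the unit $\eta\colon G\to\Phi\Psi G[2]$ is an isomorphism for all $G\in D(Y)$.} The counit $\Phi\Psi k(y)[2]\to k(y)$ is adjoint to the identity of $\Q_y^*$. It is therefore nonzero, and an isomorphism by Step 1. Equivalently, $\Psi$ induces bijections
$$
\Hom(k(y)[i],G)\to\Hom(\Psi k(y)[i],\Psi G)\simeq\Hom(k(y)[i],\Phi\Psi G[2])
$$
for all $y$, $i$ and $G$. This composite is induced by $\eta$, so the cone of $\eta$ is zero.

{\it Step 3: the counit $\Psi\Phi E[2]\to E$ is an isomorphism for all $E\in D(X)$.} Let $E'$ be its cone. Step 2 gives $\Phi E'=0$, so that $\Hom(E',\Psi G)=0$ for every $G\in D(Y)$. In particular the triangle splits, and $E\simeq\Psi\Phi E[2]\oplus E'$. A point sheaf $k(x)$ is indecomposable and $\Phi k(x)\ne0$; hence $k(x)'=0$, and $k(x)$ lies in the image of $\Psi$. For arbitrary $E$ we deduce that $\Hom(E',k(x)[i])=0$ for all $x$ and $i$, so $E'=0$.

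Finally, if $\Phi F\simeq\wh F[-i]$, then $\Psi\wh F\simeq F[i-2]$.
\end{proof}

\subsection{Stability and polystability}

\begin{proof}[Proof of Theorem 3]
By Lemma 1(c), $F$ is IT$_1$. So $\wh F$ is a bundle, and $\Psi\wh F\simeq F[-1]$. In particular $\wh F\ne0$, and its slope is $\lambda$ by \eqref{deg}. Let
$$
0\to A\to\wh F\to B\to0
$$
be exact, with $A$ and $B$ nonzero and torsion-free. We must show that $\mu(A)<\lambda$. Applying $\Psi$ we find $\Psi^0A=\Psi^2B=0$ and an exact sequence
$$
0\to\Psi^0B\to\Psi^1A\to F\to\Psi^1B\to\Psi^2A\to0 .
$$
If $N\subset F$ is the image of $\Psi^1A$, formula \eqref{deg} reads
\begin{equation}\label{count}
(\mu(A)-\lambda)\rk A=\deg\Psi^0B+\deg N-\deg\Psi^2A .
\end{equation}
Here $\deg\Psi^0B\le0$ and $\deg\Psi^2A\ge0$ by Lemma 2, and $\deg N\le0$ because $F$ is $\mu$-stable. Hence $\mu(A)\le\lambda$.

If equality holds, all three degrees vanish. By Lemma 2, $\Psi^0B=0$ and $T=\Psi^2A$ has finite length. By the stability of $F$, either $F/N$ has finite length or $N=0$.

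In the first case $\Psi^1B$ has finite length, so it is IT$_0$, and $\Psi B\simeq(\Psi^1B)[-1]$. Theorem 2 gives $B\simeq\Phi^1(\Psi^1B)=0$, a contradiction.

In the second case $\Psi A\simeq T[-2]$. Since $F$ is locally free, Theorem 2 and Serre duality give
$$
\Hom(A,\wh F)\simeq\Ext^1(T,F)\simeq H^1(X,F^*\otimes T)^*=0,
$$
again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Write $F=\bigoplus F_j$, where the $F_j$ are $\mu$-stable of degree zero. Each $F_j$ is locally free and IT$_1$. No $\Q_y^*$ is IT$_1$, because $H^0(X,\Q_y^*\otimes\Q_y)\ne0$. So Theorem 3 applies to every $F_j$, and $\wh F=\bigoplus\wh F_j$ is a sum of $\mu$-stable bundles of slope $\lambda$.
\end{proof}

\section{The case of reflexive K3 surfaces}

A K3 surface $X$ is called reflexive in \cite{BBH} if it has a polarization $H$ and a divisor $\ell$ with $H^2=2$, $H\cdot\ell=0$ and $\ell^2=-12$. As is done there, we take $v=(2,\ell,-3)$ and assume that $X$ contains no nodal (that is, smooth rational) curve of degree 1 or 2. To recover Theorems 2 and 3 in their original form, it remains to check that such a surface satisfies A1--A3. This is known \cite{BBH2}, and a direct verification is short.

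\subsection{Verification of the assumptions}

\begin{lemma}
Every nonzero divisor class $D$ of degree zero has $D^2\le-6$, and $X$ contains no curve of degree 1.
\end{lemma}

\begin{proof}
The even integer $D^2$ is negative by the Hodge index theorem. If $D^2=-2$, one of $\pm D$ is effective, which is impossible in degree zero. If $D^2=-4$, the class $D+H$ has square $-2$ and degree 2. It is then effective, and one of its components is a nodal curve of degree at most 2, contrary to our assumption.

A curve $C$ of degree 1 would be irreducible and not nodal, so that $C^2\ge0$. Then $H-2C$ would have degree zero and square $4C^2-2$, which is nonzero and $\ge-2$. This contradicts the first claim.
\end{proof}

\begin{proposition}
The assumptions A1, A2 and A3 hold for $X$ and $v$.
\end{proposition}

\begin{proof}
Only A3 needs proof. Let $E$ be $\mu$-semistable with $v(E)=v$, so that $\chi(E)=-1$. If $E$ is not $\mu$-stable, it is an extension of two torsion-free sheaves of rank one whose first Chern classes $D$, $D'$ have degree zero and sum $\ell$. Then $D^2+D'^2\le-12$: this follows from Lemma 3 if both classes are nonzero, and from $\ell^2=-12$ otherwise. We get $\chi(E)\le4+\frac12(D^2+D'^2)\le-2$, which is false. So every $\mu$-semistable sheaf with Mukai vector $v$ is $\mu$-stable, and it suffices to construct one.

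For a point $p\in X$ let $J=\I_p(\ell+2H)$. Since $\chi(J)=-1$, we have $\Ext^1(J,\OO_X)\simeq H^1(X,J)^*\ne0$. As in \cite{BBH}, consider a nonsplit extension
$$
0\to\OO_X\to E(H)\to J\to0 .
$$
The sheaf $E$ is torsion-free, $v(E)=v$, and $E(H)$ has slope 2. A rank-one subsheaf $N\subset E(H)$ of degree $\ge3$ cannot lie in $\OO_X$, so it injects into $J$. The torsion sheaf $J/N$ has degree $\le1$, hence finite length by Lemma 3. The extension splits over $N$, so its class comes from $\Ext^1(J/N,\OO_X)=0$, a contradiction. Thus $E$ is $\mu$-semistable.
\end{proof}

\subsection{Degree and Euler characteristic}
By Lemma 1(c), $\OO_X$ is IT$_1$, and its transform has rank $-\chi(\Q_y)=1$. Twisting $\Q$ by a line bundle from $Y$, which does not change $\wh H$, we may assume that $\wh{\OO_X}\simeq\OO_Y$. This is the normalization of \cite{BBH}.

\begin{corollary}
If $F$ is a WIT$_1$ sheaf on $X$, then $c_1(\wh F)\cdot\wh H=\deg F$ and $\chi(\wh F)=\chi(F)$.
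\end{corollary}

\begin{proof}
Formula \eqref{deg} for $G=\OO_Y$ gives $\lambda=0$, and for $G=\wh F$ it then gives the first equality. By Theorem 2, $\Ext^i(\OO_X,F)\simeq\Ext^i(\OO_Y,\wh F)$ for all $i$, which gives the second.
\end{proof}

\medskip\noindent{\bf Final remarks.}
The stability of the bundles $\Q_{|\{x\}\times Y}=\Phi k(x)$, which is a preliminary step in \cite{BBH} and a hypothesis in \cite{Y1}, follows from the same count whenever A1--A3 hold. Since $\Psi\Phi k(x)\simeq k(x)[-2]$, these bundles have slope $\lambda$. Let $A\subset\Phi k(x)$ have torsion-free quotient $B$, with $0<\rk A<r$. Then $\Psi^0A=0$ and $\Psi^1A\simeq\Psi^0B$, so \eqref{count} holds with $N=0$, and $\mu(A)\le\lambda$. Equality would give $A\simeq\Phi T$ with $T$ of finite length, and $\rk A$ would be a multiple of $r$.

The isomorphism $Y\simeq X$ constructed in \cite{BBH} for reflexive surfaces plays no role in the proofs of Theorems 1--3 given here, and we have not reproved it.

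\begin{thebibliography}{99}

\bibitem{BBH} C. Bartocci, U. Bruzzo and D. Hern\'andez Ruip\'erez, {\it A Fourier-Mukai transform for stable bundles on K3 surfaces}, J. Reine Angew. Math. {\bf 486} (1997), 1--16; arXiv:alg-geom/9405006.

\bibitem{BBH2} C. Bartocci, U. Bruzzo and D. Hern\'andez Ruip\'erez, {\it Existence of $\mu$-stable vector bundles on K3 surfaces and the Fourier-Mukai transform}, Lecture Notes in Pure and Appl. Math. {\bf 200}, Dekker, 1998, 245--257.

\bibitem{BO} A. Bondal and D. Orlov, {\it Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem{Br} T. Bridgeland, {\it Equivalences of triangulated categories and Fourier-Mukai transforms}, Bull. London Math. Soc. {\bf 31} (1999), 25--34.

\bibitem{DK} S. K. Donaldson and P. B. Kronheimer, {\it The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem{FL} R. Fahlaoui and Y. Laszlo, {\it Transform\'ee de Fourier et stabilit\'e sur les surfaces ab\'eliennes}, Compositio Math. {\bf 79} (1991), 271--278.

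\bibitem{Hu} D. Huybrechts, {\it Derived and abelian equivalence of K3 surfaces}, J. Algebraic Geom. {\bf 17} (2008), 375--400; arXiv:math/0604150.

\bibitem{HL} D. Huybrechts and M. Lehn, {\it The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{Li} Y. Li, {\it Mukai duality on K3 surfaces from the differential geometric perspective}, arXiv:1908.05017.

\bibitem{Ma} A. Maciocia, {\it Gieseker stability and the Fourier-Mukai transform for abelian surfaces}, Quart. J. Math. Oxford {\bf 47} (1996), 87--100.

\bibitem{Mu1} S. Mukai, {\it Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. {\bf 81} (1981), 153--175.

\bibitem{Mu2} S. Mukai, {\it On the moduli space of bundles on K3 surfaces, I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987, 341--413.

\bibitem{Mum} D. Mumford, {\it Abelian varieties}, Oxford University Press, 1970.

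\bibitem{Pi} D. Piyaratne, {\it Stability conditions under the Fourier-Mukai transforms on abelian threefolds}, arXiv:1709.09351.

\bibitem{Y1} K. Yoshioka, {\it Twisted stability and Fourier-Mukai transform}, arXiv:math/0106118.

\bibitem{Y2} K. Yoshioka, {\it Stability and the Fourier-Mukai transform, II}, Compositio Math. {\bf 145} (2009), 112--142.

\end{thebibliography}

\end{document}
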